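\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{Electron and Phonon Thermal Parameters from a Single Photothermal
Signal: Uniqueness for Any Number of Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study thermal waves in a semiconductor whose electrons and phonon groups
have $N$ different temperatures, and ask what is determined by one
photothermal signal known exactly on an interval of frequencies. For almost
every material, the signal determines $N$ and the dispersion law of all the
thermal waves, even through an unknown coating. For a coating with one
temperature at the contact and almost all interface conductances, it
determines every heat capacity, conductivity, coupling constant and interface
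conductance, up to two unavoidable scale factors. A corresponding result
holds for a free surface with unknown partition of the heat flux and unknown
detector weights. For two temperatures it is enough that the diffusivities
differ, and the parameters are given in closed form by the branch points of
the signal.
\end{abstract}

\section{Introduction}

Photothermal experiments measure the thermal parameters of a solid by heating
its surface with modulated light and recording the amplitude and phase of a
temperature. When the modulation frequency approaches the rate of energy
exchange between quasiparticles, one temperature no longer describes the
sample. The signal then depends on the heat capacity and conductivity of each
subsystem and on the couplings between them.

Gonz\'alez de la Cruz and Gurevich$^{1}$ solved the coupled electron and
phonon heat equations for a prescribed surface flux and found two thermal
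waves. From limiting cases they argued that the signal carries electron or
phonon parameters according to which subsystem receives the heat and which
wave reaches the detector. The solution was later extended to bounded
samples$^{2}$ and to multilayers with a metal transducer.$^{3,4}$ It has also
become clear that the phonons must often be divided into several groups, each
with its own temperature.$^{5,6}$

These works compute the response from the parameters. The converse problem
has three difficulties:\\
i) The detector records one function of frequency, whereas $N$ subsystems
have $N(N+3)/2$ parameters, and $N$ itself is unknown.\\
ii) The fraction of the heat received by each subsystem is seldom known, nor
is the weight with which the detector senses each temperature.\\
iii) The sample is often covered by a transducer, an oxide or an adhesion
layer whose properties are uncertain.

Recently, the identifiability of thermoreflectance parameters, including
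those of two-temperature layers, has been examined through the singular
values of the sensitivity matrix.$^{7}$ This test is local and does not
establish global uniqueness, as Wang and Ban$^{8}$ point out in their study
of anisotropic one-temperature media. The uniqueness theorems for coupled
diffusion equations that are known to us use much more data. Benabdallah
et al.$^{9}$ observe one of two components in an interior region, together
with both components everywhere at one instant. Ren, Yu and Li$^{10}$ take
equal diffusivities and observe all components at both ends of the sample.
(Both works allow position-dependent couplings, which we allow only in the
coating.) Browning et al.$^{11}$ treat constant coefficients, with the
observed quantity known as a function of both position and time.

In this work we prove global uniqueness from one scalar signal, for any $N$
and in the presence of the three difficulties above. The reason is that a
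layer of finite thickness has a single-valued response in the complex
frequency plane, whereas each wave in a thick substrate brings in a square
root. We show that the way in which the branches of the signal are joined
together fixes the dispersion law of the substrate. The values on these
branches then fix the couplings. Surfaces with one choice of sign per channel
are familiar from multichannel scattering,$^{12}$ and we use the classical
theory of symmetric determinants.$^{13-15}$ To our knowledge, their use for
this inverse problem and Results I--III below are new.

In Section~2 we calculate the signal and recover the dispersion law from it.
In Section~3 we recover the individual parameters for coated and free
surfaces and give explicit formulas for the model of Ref.~1. Section~4
contains the conclusions.

\section{Formulation}

Let the semiconductor occupy $z>0$ and consist of $N\ge2$ subsystems. In the
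linear approximation their temperatures obey
\begin{equation}
c_j\frac{\partial T_j}{\partial t}
=\varkappa_j\frac{\partial^2T_j}{\partial z^2}
-\sum_{k\ne j}P_{jk}(T_j-T_k),\qquad j=1,\dots,N .
\label{model}
\end{equation}
The heat capacities per unit volume $c_j$ and the conductivities
$\varkappa_j$ are positive constants, and $P_{jk}=P_{kj}\ge0$. We assume that
any two subsystems are joined by a chain of nonzero couplings. Such a set of
parameters will be called a \emph{material}.

Write the oscillating part of $T_j$ as $\theta_j(z)e^{st}$ with $s=i\omega$,
and put $u_j=\sqrt{\varkappa_j}\,\theta_j$. Then
\begin{equation}
\frac{d^2u}{dz^2}=M(s)u,\qquad M(s)=sD+B,
\label{pencil}
\end{equation}
where $D=\diag(d_j)$, $d_j=c_j/\varkappa_j=1/\alpha_j$ is the inverse
diffusivity, and
\begin{equation}
B_{jj}=\frac1{\varkappa_j}\sum_{k\ne j}P_{jk},\qquad
B_{jk}=-\frac{P_{jk}}{\sqrt{\varkappa_j\varkappa_k}}\quad(j\ne k).
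\label{B}
\end{equation}
Since $u^*Bu=\sum_{j<k}P_{jk}|\theta_j-\theta_k|^2$, the matrix $B$ is
positive semidefinite and its kernel is spanned by
$n=(\sqrt{\varkappa_1},\dots,\sqrt{\varkappa_N})$. Hence $D$ and $B$ determine
all $\varkappa_j$, $c_j$, $P_{jk}$ up to one common factor.

The thermal waves are $e^{st-\sigma_jz}$, where the $\lambda_j=\sigma_j^2$
are the roots of the dispersion polynomial
\begin{equation}
\Delta(s,\lambda)=\det(\lambda-sD-B).
\end{equation}
For a unit eigenvector $v$ we have $\lambda=s\,v^*Dv+v^*Bv$, so no eigenvalue
lies on $(-\infty,0]$ unless $s$ does. The principal root $Y(s)=M(s)^{1/2}$
is therefore analytic in the plane cut along $(-\infty,0]$, and the decaying
solutions of Eq.~\eqref{pencil} are $u=e^{-Yz}u(0)$. With
$K=\diag(\varkappa_j)$, the vector of fluxes entering the surface is
\begin{equation}
Q=K^{1/2}YK^{1/2}\theta(0).
\label{flux}
\end{equation}

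For $\eta,\ell>0$ the substitution
\begin{equation}
\varkappa_j\to\eta\ell\varkappa_j,\qquad c_j\to\eta c_j/\ell,\qquad
P_{jk}\to\eta P_{jk}/\ell
\label{scale}
\end{equation}
divides $M$ by $\ell^2$ and multiplies the matrix in Eq.~\eqref{flux} by
$\eta$. The factor $\ell$ is a change of the unit of depth, which no
one-dimensional surface measurement can detect. The factor $\eta$, applied to
the coating as well, amounts to a change of detector gain. We call two
materials \emph{similar} if they are related by Eq.~\eqref{scale} after
relabeling the subsystems. Similar materials have the same ratios
$\varkappa_j/\varkappa_k$ and $c_j/c_k$ and the same relaxation rates
$P_{jk}/c_j$. The ordinary bulk values $\varkappa=\sum\varkappa_j$ and
$c=\sum c_j$ fix both $\eta$ and $\ell$.

All the signals considered below have the form
\begin{equation}
S(s)=S_0+a^T(Y+H)^{-1}b,
\label{signal}
\end{equation}
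where the scalar $S_0$, the vectors $a,b$ and the matrix $H$ are meromorphic
in the \emph{whole} $s$ plane, and $\det(Y+H)\not\equiv0$. There are two main
examples.

\medskip\noindent
i) Free surface\\
As in Ref.~1, subsystem $j$ receives a fraction $f_j$ of a unit modulated
flux. The detector reads $S=\sum w_j\theta_j(0)$. Here $f_j,w_j\ge0$ and
$\sum f_j=\sum w_j=1$. Equation~\eqref{flux} gives
\begin{equation}
S_0=0,\qquad H=0,\qquad a=K^{-1/2}w,\qquad b=K^{-1/2}f .
\label{free}
\end{equation}
As $s\to0^+$ the smallest eigenvalue is $sc/\varkappa+O(s^2)$ and its
eigenvector tends to $n/|n|$. Thus $S\sim(\varkappa cs)^{-1/2}$, and in
particular $S\not\equiv0$.

\medskip\noindent
ii) Coated surface\\
The coating has finite thickness and consists of finitely many layers, joined
by perfect contacts or interface conductances. Each layer obeys equations of
the type \eqref{model}, in divergence form, with its own number of
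temperatures. Its coefficients are bounded functions of depth, with
capacities and conductivities bounded away from zero. The outer face is
insulated or cooled by Newton's law. The light is absorbed, and the
temperature is read, within the coating, with arbitrary depth profiles.
Subsystem $\mu$ of the coating has temperature $\vartheta_\mu$ at the contact
and passes the flux $\gamma_{\mu j}[\vartheta_\mu-\theta_j(0)]$ to subsystem
$j$ of the semiconductor. The conductances $\gamma_{\mu j}\ge0$ are finite,
and we count only those $\mu$ for which they are not all zero.

Put $G_{j\mu}=\gamma_{\mu j}/\sqrt{\varkappa_j}$ and regard $u(0)$ as a given
source for the coating. By linearity,
\begin{equation}
\vartheta=x(s)+R(s)G^Tu(0),\qquad S=S_0(s)+y(s)^TG^Tu(0).
\end{equation}
The functions $x,y,R,S_0$ are matrix elements of the resolvent of a
nonnegative self-adjoint diffusion operator on a bounded interval. This
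resolvent is compact, so they are meromorphic in the whole plane. The
boundary Green matrix $R$ is positive semidefinite and decreasing for $s>0$.
We assume $x\not\equiv0$ and $y\not\equiv0$, that is, the heat reaches the
contact and the detector senses it. The flux balance at $z=0$ now gives
Eq.~\eqref{signal} with
\begin{equation}
a=Gy,\qquad b=Gx,\qquad H=h-GRG^T,
\label{coat}
\end{equation}
where $h$ is diagonal with entries $h_j=\sum_\mu\gamma_{\mu j}/\varkappa_j$.

\medskip
We call a measurement of the form \eqref{signal} \emph{admissible} if either
$H=0$ and $S\not\equiv S_0$, or $H$ is bounded as $s\to+\infty$ and
\begin{equation}
|a^TD^{-1/2}b|\ge\delta\,|a|\,|b|>0
\label{adm}
\end{equation}
along some sequence $s\to+\infty$, with a fixed $\delta>0$. Every free
surface is admissible. So is every coating with one contact temperature,
because $a$ and $b$ are then multiples of one fixed real vector. For several
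contact temperatures it is enough that the absorption and detection profiles
are nonnegative and that any two contact subsystems exchange heat with a
common subsystem of the semiconductor. Indeed, $x$ and $y$ are then
nonnegative for $s>0$ by the maximum principle, and all entries of
$G^TD^{-1/2}G$ are positive.

We now continue the signal analytically. By Rellich's theorem,$^{16}$ the
eigenvalues and orthonormal eigenvectors of the real symmetric family $sD+B$
can be chosen analytic near each real $s$. There
$d\lambda/ds=v^TDv>0$. Applying the theorem also to $D+B/s$, we have the
following facts for every material:\\
(1) An eigenvalue can vanish only at a real point $s\le0$, and its zero is
simple.\\
(2) Exactly one eigenvalue vanishes at $s=0$.\\
(3) Each $\lambda_j/s$ is analytic at infinity, with a positive limit.

Assume that $\Delta$ is irreducible over the complex numbers. Its $N$ roots
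are then distinct functions, and each can be continued into any other. Fix a
real base point $s_0$ larger than the modulus of every branch point involved,
and take $\sigma_j(s_0)>0$. The spectral projections are
\begin{equation}
\Pi_j=\frac{\adj(\lambda_j-M)}{\partial_\lambda\Delta(s,\lambda_j)} ,
\label{proj}
\end{equation}
where $\adj$ denotes the adjugate matrix. For a sign vector
$\varepsilon\in\{\pm1\}^N$ define
\begin{equation}
Y_\varepsilon=\sum_j\varepsilon_j\sigma_j\Pi_j,\qquad
S_\varepsilon=S_0+a^T(Y_\varepsilon+H)^{-1}b .
\end{equation}
We write $S_{(i)}$ or $S_{(ij)}$ when only the indicated signs are negative.

Continuation along a closed loop preserves algebraic relations and leaves
$S_0,a,b,H$ unchanged. It permutes the pairs $(\lambda_j,\Pi_j)$ and may
reverse the signs of square roots, so it takes $S$ to some $S_\varepsilon$.
By a \emph{lasso} we mean a loop that follows a path to the neighborhood of a
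point, circles the point once, and returns along the same path. By (1), a
lasso about a real point fixes every $\lambda_j$. It reverses exactly those
$\sigma_j$ for which $\lambda_j$, continued along the path, vanishes at that
point. By (2) and irreducibility, for each $j$ there is a lasso $\tau_j$
about the origin that reverses $\sigma_j$ alone. Hence every $S_\varepsilon$
is a branch of $S$.

We next show that \emph{for an admissible measurement the $2^N$ branches
$S_\varepsilon$ are distinct}. Let $\mathcal A$ be the set of $\varepsilon$
with $S_\varepsilon\equiv S$. Applying products of the $\tau_j$, we see that
$\mathcal A$ is a group under componentwise multiplication, and that two
branches coincide exactly when the product of their sign vectors lies in
$\mathcal A$. Suppose that some element of $\mathcal A$ has
$\varepsilon_i=-1$. For any $j$, take a loop that carries $\lambda_i$ to
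$\lambda_j$, and follow it by suitable $\tau_k$ so that it permutes the square
roots without signs. This loop fixes $Y$, and hence $S$, and it permutes the
entries of $\varepsilon$ in $S_\varepsilon$. Thus $\mathcal A$ also contains
an element with $\varepsilon_j=-1$.

Each $\varepsilon_j$ is therefore a nontrivial character of $\mathcal A$ and
has zero mean over $\mathcal A$. The same is true of
$Y_\varepsilon^{-1}=\sum_j\varepsilon_j\Pi_j/\sigma_j$. If $H=0$, averaging
the identity $S=S_\varepsilon$ gives $S\equiv S_0$, which is excluded. If $H$
is bounded, then $(Y_\varepsilon+H)^{-1}=Y_\varepsilon^{-1}+O(1/s)$ as
$s\to+\infty$, and averaging gives $a^TY^{-1}b=O(|a||b|/s)$. Since
$\sqrt s\,Y^{-1}\to D^{-1/2}$, this contradicts Eq.~\eqref{adm}. The group
$\mathcal A$ is thus trivial, as claimed.

Now let a second sample, denoted by primes, give the same signal on an
interval of frequencies. We assume only that it is a material with $N'$
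subsystems and that its signal has the form \eqref{signal}. By the identity
theorem $S'=S$ in the cut plane, so $S'$ has $2^N$ branches. It cannot have
more branches than $Y'$, which has one choice of sign for each distinct
eigenvalue. Hence $N'\ge N$, and if $N'=N$ the functions $\lambda_j'$ are
distinct.

Let $N'=N$. By (2), each $\tau_j$ reverses exactly one of the $\sigma_k'$.
Different $\tau_j$ reverse different ones, because they produce different
branches of $S$. Label the primed roots so that $\tau_j$ reverses
$\sigma_j'$. Applying products of the $\tau_j$ to $S=S'$, we obtain
\begin{equation}
S_\varepsilon=S'_\varepsilon\qquad\text{for all }\varepsilon .
\label{all}
\end{equation}

This identity has two consequences. First, suppose that a loop $\Gamma$ takes
$\lambda_j$ to $\lambda_i$ and $\lambda_j'$ to $\lambda_k'$. The operation
$\Gamma\tau_j\Gamma^{-1}$ reverses only $\sigma_i$ and $\sigma_k'$. Therefore
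$S_{(i)}=S'_{(k)}=S_{(k)}$, and $i=k$. Every loop thus permutes the two sets
of eigenvalues in the same way. Second, suppose that a lasso about a real
point produces the signs $\varepsilon$ in the first sample and
$\varepsilon'$ in the second. Then
$S_\varepsilon=S'_{\varepsilon'}=S_{\varepsilon'}$, so
$\varepsilon=\varepsilon'$. Hence $\lambda_j$ and $\lambda_j'$, continued
along any common path, vanish together.

By the first consequence, the elementary symmetric functions of the $N$
ratios $\lambda_j'/\lambda_j$ are single valued. By the second, together with
(1) and (3), they are bounded near every point, including infinity. They are
therefore constant, by Liouville's theorem, and so is each ratio. Since loops
carry any ratio into any other, all the ratios are equal, and they are
positive at $s_0$. We have proved the following.

\medskip\noindent
\textbf{Result I.} \emph{Let $\Delta$ be irreducible and the measurement
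admissible. Any second sample with a signal of the form \eqref{signal} that
agrees with $S$ on an interval of frequencies has $N'\ge N$. If $N'=N$, there
is a constant $\ell>0$ such that, after relabeling,}
\begin{equation}
\sigma_j'(s)=\sigma_j(s)/\ell,\qquad j=1,\dots,N .
\end{equation}

No relation between the two coatings has been assumed. If the second sample
also satisfies the hypotheses, then $N'=N$ by symmetry. Otherwise $N'>N$
cannot be excluded, since a subsystem can always be split into two identical
halves.

To pass from the dispersion law to the parameters, call a material
\emph{regular} if its diffusivities are distinct and $\Delta$,
$\partial_s\Delta$, $\partial_\lambda\Delta$ have no common complex zero. A
regular material has irreducible $\Delta$. Indeed, the curves of two factors
would intersect by B\'ezout's theorem. They cannot do so at infinity, where
the factors $\lambda-d_js$ are distinct, and a finite intersection would be a
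common zero.

\emph{Almost every material is regular.} To see this, fix distinct $d_j$, let
$B$ range over complex symmetric matrices, and put $A=\lambda-sD-B$. We have
\begin{equation}
\partial_\lambda\Delta=\tr\adj A,\qquad \partial_s\Delta=-\tr(D\adj A).
\label{grad}
\end{equation}
At a common zero, either $A$ has corank at least two, or
$\adj A$ is a nonzero multiple of $vv^T$ with $Av=0$ and $v^Tv=v^TDv=0$. The
first set of symmetric matrices has codimension three. The second has
codimension at least three, because $Av=0$ imposes $N$ conditions and the
allowed directions $v$ form a set of dimension $N-3$ (empty for $N=2$).
Allowing $s$ and $\lambda$ to vary, we find that the nonregular $B$ lie in a
proper algebraic subset, whose real points have measure zero. Regularity is
unchanged when a multiple of the identity is added to $B$. By the
Perron--Frobenius theorem, every real symmetric matrix with negative
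off-diagonal entries is uniquely such a shift of a matrix \eqref{B}, and the
shift and the direction of $n$ depend smoothly on it. The assertion follows
from Fubini's theorem.

For distinct $d_j$, perturbation theory gives the eigenvalues and unit
eigenvectors at large $s$:
\begin{equation}
\lambda_j=d_js+B_{jj}+\frac1s\sum_{k\ne j}\frac{B_{jk}^2}{d_j-d_k}+O(s^{-2}),
\label{eig}
\end{equation}
\begin{equation}
(v_j)_k=\delta_{kj}+\frac{\Omega_{kj}}{s}+O(s^{-2}),\qquad
\Omega_{kj}=\frac{B_{kj}}{d_j-d_k}\ \ (k\ne j),\qquad \Omega_{jj}=0 .
\label{vec}
\end{equation}
From now on we change the unit of depth in the second sample so that
$\lambda_j'=\lambda_j$, which does not alter its signal. After relabeling its
subsystems, Eq.~\eqref{eig} gives $D'=D$ and $B'_{jj}=B_{jj}$. Let
$\mathcal B$ be the set of matrices $B'$ of the form \eqref{B} with
$\det(\lambda-sD-B')=\Delta$.

We use the following known count.$^{14,15}$ A smooth projective plane curve
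of degree $N$ that has a definite real symmetric determinantal representation
has exactly $2^{(N-1)(N-2)/2}$ of them, up to congruence by a constant
matrix. In our case a congruence must preserve the identity and $D$, so it is
diagonal with entries $\pm1$. The signs in Eq.~\eqref{B} then leave at most
one member of $\mathcal B$ in each class. Thus, for a regular material,
\begin{equation}
\#\mathcal B\le2^{(N-1)(N-2)/2}.
\label{count}
\end{equation}
Any admissible measurement therefore leaves at most this many
$N$-temperature materials, up to similarity.

The dispersion law alone cannot give uniqueness for $N=3$. In arbitrary
units, consider the materials
\[
\begin{array}{llll}
(\varkappa_j)=(3,2,3),&(c_j)=(3,4,9),&P_{12}=P_{23}=3,&P_{13}=6,\\
(\varkappa_j)=(3,4,3),&(c_j)=(3,8,9),&P_{12}=P_{23}=6,&P_{13}=3.
\end{array}
\]
They are not similar, yet both have $\Delta=m^3-(s^2+7)m+6$ with
$m=\lambda-2s-3$. They are regular: a singular point requires $ms=0$, but
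$\Delta=6$ at $m=0$, and $\Delta=(m-1)(m-2)(m+3)$ at $s=0$.

\section{Special Cases}

We now remove this finite ambiguity for the usual experimental arrangements.
In cases i) and ii) the first material is regular and $N'=N$, so that
Eq.~\eqref{all} holds, $D'=D$ and $B'\in\mathcal B$.

\medskip\noindent
i) Unknown coating with one contact temperature\\
This case includes any stack of ordinary layers. It also includes a
two-temperature metal that exchanges heat with the semiconductor through its
lattice only. There is one conductance $\gamma_j$ for each subsystem, and $G$
is the vector $g$ with $g_j=\gamma_j/\sqrt{\varkappa_j}$. Let both samples be
of this kind, with all $\gamma_j>0$ in the first. Since $H=h-Rgg^T$,
Eq.~\eqref{signal} becomes
\begin{equation}
S_\varepsilon=S_0+\frac{xy\,\zeta_\varepsilon}{1-R\zeta_\varepsilon},\qquad
\zeta_\varepsilon=g^T(Y_\varepsilon+h)^{-1}g .
\end{equation}
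The coating acts on all branches by the same nondegenerate fractional linear
map. It therefore drops out of the cross ratios
\begin{equation}
\chi_{ij}=\frac{(S-S_{(i)})(S_{(j)}-S_{(ij)})}{(S-S_{(j)})(S_{(i)}-S_{(ij)})},
\qquad i\ne j,
\end{equation}
which can be calculated with $\zeta$ in place of $S$. By Eq.~\eqref{all} they
are the same for the two samples.

Let $s\to+\infty$. In the basis $v_j$ the matrix $Y_\varepsilon$ is diagonal,
and $h$ has entries $h_j\delta_{jk}+O(1/s)$. Hence
\[
\zeta_\varepsilon
=\sum_j\frac{(g^Tv_j)^2}{\varepsilon_j\sigma_j+h_j}+O(s^{-2})
=\sum_j(g^Tv_j)^2\,\frac{\varepsilon_j\sigma_j-h_j}{\lambda_j-h_j^2}
+O(s^{-2}).
\]
We insert Eqs.~\eqref{eig} and \eqref{vec} and use $h_j^2/d_j=g_j^2/c_j$.
Whatever the other signs, changing $\varepsilon_j$ from $+1$ to $-1$
decreases $\zeta_\varepsilon$ by
\[
\frac{2g_j^2}{\sqrt{d_js}}\left[1+\frac{\varphi_j}{s}+O(s^{-3/2})\right],
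\qquad
\varphi_j=\frac2{g_j}\sum_k\Omega_{kj}g_k-\frac{B_{jj}}{2d_j}
+\frac{g_j^2}{c_j}.
\]
It follows that
\begin{equation}
\chi_{ij}=\frac{g_i^4d_j}{g_j^4d_i}
\left[1+\frac{2(\varphi_i-\varphi_j)}{s}+O(s^{-3/2})\right].
\label{chi}
\end{equation}

If the second sample had $g_i'=0<g_j'$, its $\chi_{ij}$ would tend to zero,
contrary to Eq.~\eqref{chi}. So all $g_j'$ are positive, and the leading term
gives $g'=\rho g$ with a constant $\rho>0$. The next term shows that
\begin{equation}
\psi_j-\frac{\rho^2g_j^2}{c_j'}\ \text{ is independent of }j,\qquad
\psi_j=\frac2{g_j}\sum_k(\Omega-\Omega')_{kj}\,g_k+\frac{g_j^2}{c_j}.
\label{cond}
\end{equation}
The $c_j'$ are proportional to $\hat c_j=d_j\hat n_j^2$, where $\hat n$ is
the unit null vector of $B'$. Therefore, for any three indices $i,j,l$,
\begin{equation}
\det\begin{pmatrix}
1&g_i^2/\hat c_i&\psi_i\\
1&g_j^2/\hat c_j&\psi_j\\
1&g_l^2/\hat c_l&\psi_l
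\end{pmatrix}=0 .
\label{det}
\end{equation}

Suppose $B'\ne B$. By Eq.~\eqref{count} this requires $N\ge3$. Choose $i$ so
that column $i$ of $\Omega-\Omega'$ is nonzero, and take two further distinct
indices $j,l$. The determinant is a rational function of $g$. It has a pole
on $g_i=0$, with residue
\[
\pm2\left(\frac{g_j^2}{\hat c_j}-\frac{g_l^2}{\hat c_l}\right)
\sum_{k\ne i}(\Omega-\Omega')_{ki}\,g_k\not\equiv0 .
\]
Thus Eq.~\eqref{det} confines $g$ to an algebraic hypersurface. The set
$\mathcal B$ is finite, so outside finitely many hypersurfaces we must have
$B'=B$.

When $B'=B$ the parameters of the two materials differ by a common factor
$\eta$, and Eq.~\eqref{cond} says that $(1-\rho^2/\eta)g_j^2/c_j$ is
independent of $j$. Unless all the numbers $\gamma_j^2/(\varkappa_jc_j)$ are
equal, we get $\rho^2=\eta$ and
$\gamma_j'=g_j'\sqrt{\varkappa_j'}=\eta\gamma_j$. This proves our main
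result.

\medskip\noindent
\textbf{Result II.} \emph{Let the material be regular, and let its interface
conductances $\gamma_j>0$ lie outside a proper algebraic set that depends
only on the material. Suppose that a second material with $N'\le N$ and
arbitrary conductances gives the same signal on an interval of frequencies.
Each sample may carry any coating with one contact temperature. Then $N'=N$,
the materials are related by Eq.~\eqref{scale} after relabeling, and
$\gamma_j'=\eta\gamma_j$.}

\medskip\noindent
ii) Free surface with unknown heating and detection\\
Here both samples obey Eq.~\eqref{free}, and
$S_\varepsilon=\sum_j\varepsilon_j\,a^T\Pi_jb/\sigma_j$.
Equation~\eqref{all} separates the terms:
\begin{equation}
a^T\Pi_jb=a'^T\Pi_j'b',\qquad j=1,\dots,N .
\label{res}
\end{equation}
For a real vector $b\ne0$, none of the functions $b^T\Pi_jb=(b^Tv_j)^2$
vanishes identically. Otherwise all would vanish by irreducibility, whereas
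their sum is $|b|^2$.

We identify symmetric matrices $W$ with quadratic forms, and write $a\circ b$
for the form $(a^T\xi)(b^T\xi)$. Define the linear map
\begin{equation}
\Phi_B(W)=\tr\,[\,W\adj(\lambda-sD-B)\,]
=\Delta\sum_j\frac{v_j^TWv_j}{\lambda-\lambda_j}.
\label{Phi}
\end{equation}
Then Eq.~\eqref{res} reads $\Phi_B(a\circ b)=\Phi_{B'}(a'\circ b')$.

For a regular material, \emph{$\Phi_B$ is a bijection onto the polynomials in
$s,\lambda$ of degree at most $N-1$}. This is a classical property of smooth
determinantal curves, and we give a direct proof. Both spaces have dimension
$N(N+1)/2$, so suppose that $\Phi_B(W)=0$. Then $\Pi_jW\Pi_j=0$ for all $j$,
and
\[
Z(s)=\sum_{j\ne k}\frac{\Pi_jW\Pi_k}{\lambda_j-\lambda_k}
\]
satisfies $MZ-ZM=W$. The matrix $Z$ is antisymmetric and tends to zero at
infinity. It is rational in $s$, because it is unchanged by permutations of
the roots. At a pole $s_*$, its leading coefficient would be a nonzero
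antisymmetric matrix commuting with $M(s_*)$. By Eq.~\eqref{grad} and
regularity, every eigenspace of $M(s_*)$ is one-dimensional. All matrices
commuting with $M(s_*)$ are then polynomials in it, and so are symmetric.
Hence $Z$ has no poles, $Z=0$ and $W=0$.

We now show that $B'=B$ for each fixed $b$ and almost all $a$. For $N=2$ this
holds for all $a$ by Eq.~\eqref{count}, so let $N\ge3$. Fix
$B'\in\mathcal B$ and put $\Psi=\Phi_{B'}^{-1}\Phi_B$. By Eq.~\eqref{Phi},
\begin{equation}
v_j^TWv_j=v_j'^T\,\Psi(W)\,v_j'\qquad\text{for all }W\text{ and }j .
\label{Psi}
\end{equation}
Equation~\eqref{res} requires $\Psi(a\circ b)$ to have rank at most two. This
is a system of homogeneous polynomial equations for $a$. Since $\mathcal B$
is finite, it is enough to show that these equations hold for every $a$ only
if $B'=B$.

If they hold for every $a$, the forms $\Psi(a\circ b)$ with complex $a$ make
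up an $N$-dimensional space $V$ of forms of rank at most two. We recall why
the forms in such a space either depend on only two variables or have a
common linear factor. The space contains a form of rank two, which we take to
be $\xi_1\xi_2$. Write any $W\in V$ as
$W_0(\xi_1,\xi_2)+\xi_1l_1+\xi_2l_2+W_1$, where the linear forms $l_1,l_2$
and the quadratic form $W_1$ involve the remaining variables. For large $t$,
the Schur complement of the first two variables in $t\xi_1\xi_2+W$ is
$W_1-l_1l_2/t+O(t^{-2})$, and it must vanish. So $W_1=0$ and $l_1l_2=0$.
A vector space is not the union of two proper subspaces, so we may assume
$l_2=0$ throughout $V$. If also $l_1=0$ throughout, only $\xi_1$ and $\xi_2$
occur. Otherwise the forms with $l_1\ne0$ are dense in $V$, and each of them
has rank three unless its $\xi_2^2$ term vanishes. Then $\xi_1$ divides every
form in $V$.

In the two-variable case, $N=3$ and the forms $\xi_1^2$, $\xi_1\xi_2$,
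$\xi_2^2$ are the images of $a_1\circ b$, $a_2\circ b$, $a_3\circ b$ for three
independent vectors $a_1,a_2,a_3$. Equation~\eqref{Psi} then gives
\[
(b^Tv_j)^2\left[(a_1^Tv_j)(a_3^Tv_j)-(a_2^Tv_j)^2\right]=0 .
\]
The nonzero form $a_1\circ a_3-a_2\circ a_2$ would thus lie in the kernel of
$\Phi_B$, which is impossible.

In the common-factor case, $\Psi(a\circ b)=(U^Ta)\circ\tilde b$ with a fixed
vector $\tilde b$ and a constant invertible matrix $U$. Equation~\eqref{Psi}
gives $(b^Tv_j)v_j=(\tilde b^Tv_j')Uv_j'$. Hence $Uv_j'$ is parallel to
$v_j$, and $MU=UM'$. The matrix $U$ commutes with $D$, so it is diagonal.
Multiplying the $(j,k)$ and $(k,j)$ entries of $BU=UB'$ gives
$B_{jk}^2=B_{jk}'^2$, and the signs in Eq.~\eqref{B} give $B'=B$.

There is a further situation with no exceptional weights at all, namely $w=f$
and $w'=f'$. An example is heating and detection of the electrons alone. The
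uniqueness needed here is that of Dixon's construction,$^{13,15}$ and it can
be seen as follows. By Eq.~\eqref{res}, the rational matrix
\[
U(s)=\sum_j\frac{\Pi_j'a'a^T\Pi_j}{a^T\Pi_ja}=\sum_j\pm\,v_j'v_j^T
\]
is orthogonal, is bounded at infinity, and satisfies $UM=M'U$. The square of
the $(k,l)$ entry of its $j$th term is $(\Pi_j')_{kk}(\Pi_j)_{ll}$. By
Eq.~\eqref{proj}, that term is locally
$O(1/|\partial_\lambda\Delta(s,\lambda_j)|)$. At a point $(s_*,\lambda_*)$
of the curve where $\partial_\lambda\Delta=0$, regularity gives
$\partial_s\Delta\ne0$. Along the curve, $s-s_*$ is then of exact order
$(\lambda-\lambda_*)^q$ with $2\le q\le N$, and
$\partial_\lambda\Delta=-\partial_s\Delta\,ds/d\lambda$ is of exact order
$(\lambda-\lambda_*)^{q-1}$. Thus $U=O(|s-s_*|^{-1+1/N})$, so this rational
matrix has no poles. It is therefore constant, and $B'=B$ follows as before.

Finally, $B'=B$ implies $K'=\eta K$ and, since $\Phi_B$ is injective,
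$a'\circ b'=a\circ b$. After a possible exchange of $a'$ and $b'$ we have
$a'=\rho a$ and $b'=b/\rho$. The normalizations $n^Ta=n^Tb=1$ hold in both
samples, and they give $\sqrt\eta\,\rho=\sqrt\eta/\rho=1$. Hence
$\eta=\rho=1$.

\medskip\noindent
\textbf{Result III.} \emph{Let a regular material and a second material with
$N'\le N$ give the same free-surface signal on an interval of frequencies.
Assume one of the following:}\\
(1) \emph{$N=2$;}\\
(2) \emph{$f$ is arbitrary and $w$ lies outside a proper algebraic set
depending on the first material and on $f$ (or the same with $f$ and $w$
exchanged);}\\
(3) \emph{$w=f$ and $w'=f'$.}\\
\emph{Then $N'=N$ and, after relabeling, the materials are related by
Eq.~\eqref{scale} with $\eta=1$. Moreover $(f',w')$ equals $(f,w)$ or
$(w,f)$.}

\medskip
The exchange of $f$ and $w$ is unavoidable, because $Y$ is symmetric.

Result III also holds for slabs of unknown finite thickness $L$. Let the rear
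face obey $du/dz=-h_Lu$, with $h_L$ constant, diagonal and nonnegative.
Solving Eq.~\eqref{pencil} with both exponentials gives
\begin{equation}
S_L=a^T(I+E)(I-E)^{-1}Y^{-1}b,\qquad
E=e^{-YL}(Y+h_L)^{-1}(Y-h_L)e^{-YL}.
\end{equation}
This function is meromorphic in the cut plane, and as $s\to+\infty$ it
differs from the half-space signal by a term exponentially small in
$\sqrt s$. If two slabs give the same signal, the difference of their
half-space signals is therefore an algebraic function that decays faster than
any power. It must vanish, and Result III applies.

For half-spaces with a free surface and a given $N$, finitely many
frequencies suffice. Sontag$^{17}$ proved the following for a real response
that is analytic in $r$ parameters and in an input, both ranging over
connected manifolds: almost every set of $2r+1$ inputs distinguishes all
parameter pairs that any input distinguishes. We apply this to
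$\re\,[e^{i\phi}a^T(i\omega D+B)^{-1/2}b]$ with input $(\omega,\phi)$,
$\omega>0$. This response is analytic for all positive diagonal $D$, real
symmetric $B$ and real $a,b$, since the eigenvalues stay in the upper
half-plane. Here $r=N(N+7)/2$. Hence the amplitudes and phases at almost any
$N^2+7N+1$ frequencies can replace the interval in Result III.

\medskip\noindent
iii) Electrons and one phonon system\\
For the model of Ref.~1, put $k_{e,p}^2=P/\varkappa_{e,p}$. Then
\[
\Delta=(\lambda-d_es-k_e^2)(\lambda-d_ps-k_p^2)-k_e^2k_p^2 .
\]
If $\alpha_e\ne\alpha_p$, both derivatives vanish only where both brackets
vanish, and there $\Delta\ne0$. The material is thus regular. By
Eq.~\eqref{count}, every admissible measurement determines it up to
similarity, with no exceptional conductances or weights.

The inversion is explicit. Choose the labels so that $\alpha_e>\alpha_p$. The
determinant of $M$ vanishes at $s=0$ and $s=-\nu$, and the two eigenvalues
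coincide at $s=s_\pm$, where
\begin{equation}
\nu=\frac P{c_e}+\frac P{c_p},\qquad
s_\pm=\frac{(k_e\pm ik_p)^2}{d_p-d_e}.
\end{equation}
A lasso about any of these four points moves some $Y_\varepsilon$. Since the
four $S_\varepsilon$ are distinct, these points are exactly the finite branch
points of the continued signal. The pair $s_\pm$ does not appear on the
physical sheet. With roots taken in the first quadrant, squaring shows that
\[
\sqrt{s_+}=\frac{k_e+ik_p}{\sqrt{d_p-d_e}},\qquad
\sqrt{s_++\nu}=\frac{k_e\sqrt{d_p/d_e}+ik_p\sqrt{d_e/d_p}}{\sqrt{d_p-d_e}} .
\]
Consequently
\begin{equation}
\begin{aligned}
\varkappa_e/\varkappa_p&=\left(\im\sqrt{s_+}\,\big/\re\sqrt{s_+}\right)^2,\\
P/c_e&=\left(\re\sqrt{s_++\nu}\right)^2-\left(\re\sqrt{s_+}\right)^2,\\
P/c_p&=\left(\im\sqrt{s_+}\right)^2-\left(\im\sqrt{s_++\nu}\right)^2 .
\end{aligned}
\label{inv}
\end{equation}
These three numbers fix the material up to similarity. No property of the
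coating, the source or the detector enters Eqs.~\eqref{inv}. In particular,
the regimes of Ref.~1 in which only electron or only phonon parameters are
visible describe the dominant term of the signal. The exact signal contains
both sets for every partition of the flux.

The condition $\alpha_e\ne\alpha_p$ cannot be dropped. For equal
diffusivities the eigenvectors are constant, and the free-surface signal is
\[
S=\frac1{\sqrt{\varkappa c}}\left[\frac1{\sqrt s}
+\frac{(w_e-\beta)(f_e-\beta)}{\beta(1-\beta)}\,\frac1{\sqrt{s+\nu}}\right],
\qquad \beta=\frac{\varkappa_e}{\varkappa}.
\]
If $0<f_e,w_e<1$, a small change of $\beta$ at fixed $\varkappa$, $c$ and
$\nu$ can be compensated exactly by changing $f_e$ and $w_e$.

\medskip\noindent
iv) Phonon groups coupled only through the electrons\\
Let subsystem 1 be the electrons, and let $P_{jk}=0$ for $j,k\ge2$. Assume
that the diffusivities are distinct and that $\alpha_1$ is the largest. Then
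$\Delta$ is always irreducible, by the trace test for factors of a
polynomial.$^{18}$ Indeed, if $\Delta$ had a factor whose roots do not
include $\lambda_1$, the sum of those roots would be a polynomial in $s$. By
Eq.~\eqref{eig}, however, its $1/s$ coefficient is a sum of positive numbers
$B_{1j}^2/(d_j-d_1)$. Result I therefore applies, and Eq.~\eqref{eig} gives
every $d_j$, $B_{jj}$ and $B_{1j}$ from the dispersion law. Within this class
of materials, every admissible measurement determines the number of phonon
groups and the material up to similarity.

\section{Conclusions}

One photothermal signal determines the number of temperatures and the
dispersion law of all the thermal waves in almost every multi-temperature
semiconductor, up to the unit of depth, and it does so through an unknown
coating. For a coating with one contact temperature and almost all interface
conductances, it determines all $N(N+3)/2$ bulk parameters and the $N$
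conductances. Only two scale factors remain, and the ordinary heat capacity
and conductivity fix them. For a free surface the partition of the heat flux
and the detector weights are recovered as well, up to their exchange, and the
sample may have finite thickness. For one electron and one phonon temperature
the only requirement on the material is that the diffusivities differ.

These are uniqueness statements for exact data within the linear
one-dimensional model. They rest on analytic continuation, which is sensitive
to noise, and we have not obtained error estimates. For $N\ge3$ we have also
not decided whether uniqueness actually fails on the exceptional sets of
Results II and III. Outside those sets, two dissimilar $N$-temperature
materials, one of them regular, may fit the same measurement within its
precision, but they cannot produce the same signal.

\end{document}
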